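# Spectral traces on arbitrary operator ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a trace $\varphi$ on an arbitrary ideal $\mathcal I$ of compact operators is spectral if and only if $\varphi(AB)=\varphi(BA)$ whenever both products lie in $\mathcal I$. This is also equivalent to the vanishing of $\varphi$ on quasinilpotent operators, and to its extendability to the logarithmic envelope of $\mathcal I$. No positivity or continuity is assumed. We characterize by singular values the ideals on which every trace is spectral; they form a strictly larger class than the logarithmically closed ideals of Sukochev and Zanin. We also construct a positive trace with $\varphi(AB)\neq\varphi(BA)$, answering a question of Loreaux and Weiss.

## 1. Introduction

Let $H=\ell^2(\{1,2,\dots\})$, and identify bounded sequences with diagonal operators. An *ideal* is a proper two-sided ideal $\mathcal I$ of $B(H)$ containing an operator of infinite rank. (For the finite-rank ideal, the questions below reduce to linear algebra.) Let $\operatorname{Com}(\mathcal I)$ be the span of the commutators $ST-TS$ with $T\in\mathcal I$ and $S\in B(H)$. A *trace* is a linear functional on $\mathcal I$ vanishing on $\operatorname{Com}(\mathcal I)$.

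For compact $T$, let $\mu(T)$ be its singular value sequence. Let $\lambda(T)$ list its nonzero eigenvalues, with algebraic multiplicity and in order of nonincreasing modulus, padded with zeros if necessary. Put $(Cx)_n=(x_1+\dots+x_n)/n$. Following [DK], we call a trace *spectral* if its value at $T$ depends only on the nonzero eigenvalues of $T$ and their multiplicities.

For nonnegative nonincreasing sequences, $y\prec\prec_{\log}x$ means that $y_1\cdots y_n\le x_1\cdots x_n$ for all $n$. The *logarithmic envelope* of $\mathcal I$ is
$$LE(\mathcal I)=\{T:\ \mu(T)\prec\prec_{\log}\mu(S)\text{ for some }S\in\mathcal I\}.$$
The ideal is *logarithmically closed* if $LE(\mathcal I)=\mathcal I$.

### Previously known results

Pietsch [P] asked which traces are spectral. Dykema, Figiel, Weiss and Wodzicki [DFWW] asked whether $\operatorname{Com}(\mathcal I)$ has a description in spectral terms.

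- Kalton [K] proved that
$$\operatorname{Com}(\mathcal I)=\{T\in\mathcal I:\ C\lambda(T)\in\mathcal I\}\tag{1}$$
for geometrically stable ideals, that is, ideals stable under taking geometric means of singular values.
- Dykema and Kalton [DK] deduced that all traces on such ideals are spectral. They showed that geometric stability is necessary for (1) when $\mathcal I$ is countably generated, and they found an ideal with a non-spectral trace.
- Sukochev and Zanin [SZ] proved (1), and the spectrality of all traces, for logarithmically closed ideals. On an arbitrary ideal, they showed that a *positive* trace is spectral exactly when it is monotone for $\prec\prec_{\log}$, and that it then extends to $LE(\mathcal I)$.
- Loreaux and Weiss [LW] observed that spectral traces satisfy $\varphi(AB)=\varphi(BA)$ whenever $A,B\in B(H)$ and $AB,BA\in\mathcal I$. They asked whether every trace has this property and, if not, which traces and ideals do. They suspected that some non-spectral traces have it.

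To my knowledge, the results of [SZ] remain the most general ones for ideals of $B(H)$. Recent work treats particular families, such as weak Lorentz ideals [PT] and certain ideals of operators on Banach spaces [APRS, NPS].

### New results

Our first theorem answers Pietsch's question for every trace on every ideal.

**Theorem 1.** *For a trace $\varphi$ on an ideal $\mathcal I$, the following are equivalent.*

- *(a) $\varphi$ is spectral.*
- *(b) $\varphi(T)=\varphi(\lambda(T))$ whenever $T,\lambda(T)\in\mathcal I$.*
- *(c) $\varphi$ vanishes on every quasinilpotent operator in $\mathcal I$.*
- *(d) $\varphi(AB)=\varphi(BA)$ whenever $A,B\in B(H)$ and $AB,BA\in\mathcal I$.*
- *(e) The statement in (d) holds for compact $A,B$.*
- *(f) $\varphi$ extends to a trace $\psi$ on $LE(\mathcal I)$.*

*The extension is then unique, and $\varphi(T)=\psi(\lambda(T))$ for every $T\in\mathcal I$.*

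It rests on the following factorization theorem.

**Theorem 2.** *For an ideal $\mathcal I$ and $T\in\mathcal I$, the following are equivalent.*

- *(a) $C\lambda(T)\in LE(\mathcal I)$.*
- *(b) $T-Q\in\operatorname{Com}(\mathcal I)$ for some quasinilpotent $Q\in\mathcal I$.*
- *(c) There are compact $A,B$ such that $AB$ and $BA$ are quasinilpotent elements of $\mathcal I$, and both $T-AB$ and $BA$ lie in $\operatorname{Com}(\mathcal I)$.*

Next we determine exactly when the commutator subspace has a spectral description. Let $\Sigma(\mathcal I)$ be the set of strictly positive nonincreasing sequences in $\mathcal I$. For such a sequence $\xi$, define
$$\nu_n(\xi)=\sum_{i=1}^n\Big(1+\log\frac{\xi_i}{\xi_n}\Big),\qquad (\Gamma\xi)_n=\frac1n\sum_{n\le k\le\nu_n(\xi)}\xi_k .$$

**Theorem 3.** *For an ideal $\mathcal I$, the following are equivalent.*

- *(a) Every trace on $\mathcal I$ is spectral.*
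- *(b) Every quasinilpotent operator in $\mathcal I$ belongs to $\operatorname{Com}(\mathcal I)$.*
- *(c) $AB-BA\in\operatorname{Com}(\mathcal I)$ whenever $A,B\in B(H)$ and $AB,BA\in\mathcal I$.*
- *(d) Whether $T\in\mathcal I$ belongs to $\operatorname{Com}(\mathcal I)$ depends only on $\lambda(T)$.*
- *(e) $\operatorname{Com}(\mathcal I)=\{T\in\mathcal I:\ C\lambda(T)\in LE(\mathcal I)\}$.*
- *(f) $\Gamma\xi\in\mathcal I$ for every $\xi\in\Sigma(\mathcal I)$.*

*If $\mathcal I$ is generated by one $\xi\in\Sigma(\mathcal I)$, it suffices to check (f) for that $\xi$. Moreover, for an arbitrary ideal, formula (1) holds if and only if the ideal is logarithmically closed.*

**Theorem 4.**

- *(a) There are a principal ideal $\mathcal I$, a positive trace $\varphi$ on it, and compact $A,B$ with $AB,BA\in\mathcal I$ quasinilpotent, such that $\varphi(AB)=1$ and $\varphi(BA)=0$.*
- *(b) There is a principal ideal that is not logarithmically closed, carries a nonzero positive singular trace, and has only spectral traces.*

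Theorems 1, 3 and 4(a) answer all parts of the question of Loreaux and Weiss. Theorem 4(b) shows that Theorem 3 covers strictly more ideals than [SZ].

The idea behind Theorem 2 is as follows. A diagonal matrix can be made similar to a Jordan block by adding a small shift and a rank-one matrix. The rank-one term and the similarity may be exponentially large. We cut a diagonal operator into finite pieces so that these exponential losses are absorbed by the ratios of earlier singular values.

## 2. Preliminaries

We use four known results. Numbering in [SZ] refers to the arXiv version.

**(F1)** ([DFWW, Theorem 5.6], [K, Theorem 3.1].) A normal $N\in\mathcal I$ lies in $\operatorname{Com}(\mathcal I)$ if and only if $C\lambda(N)\in\mathcal I$.

**(F2)** ([SZ, Proposition 33, Theorems 7 and 8].) $LE(\mathcal I)$ is a logarithmically closed ideal. If $\mathcal L$ is logarithmically closed, then (1) holds for $\mathcal L$, and $\psi(T)=\psi(\lambda(T))$ for every trace $\psi$ on $\mathcal L$ and every $T\in\mathcal L$.

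**(F3)** ([DK, Proposition 1.1], [SZ, Lemma 13].) If $x,y$ are nonincreasing null sequences and $y\prec\prec_{\log}x$, there is a compact $T$ with $\lambda(T)=y$ and $\mu(T)\le x$.

**(F4)** (See [LW, Lemma 3].) If $AB$ and $BA$ are compact, they have the same nonzero eigenvalues with the same algebraic multiplicities.

Fix $\mathcal I$ and put $\mathcal L=LE(\mathcal I)$. For $S,T\in\mathcal I$, write $S\equiv T$ if $S-T\in\operatorname{Com}(\mathcal I)$. We have $UTU^*\equiv T$ for isometries $U$, and $X\equiv\lambda(X)$ for self-adjoint $X\in\mathcal I$. The commutator subspace of an ideal is self-adjoint and is the common kernel of its traces.

Every $\mu(T)$ with $T\in\mathcal I$ is dominated by a member of $\Sigma(\mathcal I)$. The set $\Sigma(\mathcal I)$ is stable under the dilations $(D_K\xi)_n=\xi_{\lceil n/K\rceil}$. The ideal $\mathcal I_\xi$ generated by $\xi$ consists of those $T$ with $\mu(T)\le KD_K\xi$ for some integer $K$.

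**Lemma 5.** *If $|x|\le\xi\in\Sigma(\mathcal I)$, then $x\equiv0$ if and only if $Cx\in\mathcal I$.*

*Proof.* Every entry of $x$ of modulus greater than $\xi_n$ occurs among the first $n$ entries of $x$, and also among the first $n$ entries of $\lambda(x)$. Hence $|Cx-C\lambda(x)|\le2\xi$. Apply (F1). ∎

Put
$$\Phi_n(\xi)=\xi_n\nu_n(\xi)=\sum_{i=1}^nf(\xi_i,\xi_n),\qquad f(s,t)=t\Big(1+\log\frac st\Big).$$
The sequence $\Phi_n(\xi)/n$ is the one denoted $\mathbf S\xi$ in [SZ]. On $0<t\le s$, the function $f$ is nondecreasing in each variable, and $f(s,t)\le s$. Thus $\Phi_n(\xi)$ is monotone and positively homogeneous in $\xi$. Also, $\nu_n(\xi)\ge n$, and $\nu_n(\xi)$ is nondecreasing in $n$.

Call a real sequence $x$ *admissible* if there is $\xi\in\Sigma(\mathcal I)$ such that
$$|x_n|\le\xi_n,\qquad |x_1+\dots+x_n|\le\Phi_n(\xi)\qquad(n\ge1).\tag{2}$$

**Lemma 6.** *If $X=X^*\in\mathcal I\cap\operatorname{Com}(\mathcal L)$, then $x=\lambda(X)$ is admissible.*

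*Proof.* By (F1), $Cx\in\mathcal L$. Choose $\xi\in\Sigma(\mathcal I)$ with $|x|\le\xi$ and $y:=\mu(Cx)\prec\prec_{\log}\xi$. Fix $n$ and put $k=\lceil\nu_n(\xi)\rceil$, so that $n\le k\le2\nu_n(\xi)$. Then
$$y_k^k\le\xi_1\cdots\xi_k\le\xi_n^k\,e^{\nu_n(\xi)-n}\le(e\xi_n)^k.$$
At least one of the $k$ indices $i\in[n,n+k)$ satisfies $|(Cx)_i|\le y_k$. For this $i$,
$$|x_1+\dots+x_n|\le iy_k+(i-n)\xi_n\le(2e+1)k\xi_n\le13\,\Phi_n(\xi).$$
So (2) holds with $13\xi$ in place of $\xi$. ∎

## 3. A matrix lemma

The next lemma is a quantitative version of the classical companion-matrix, or pole-placement, construction. Let $J$ be the $d\times d$ matrix with ones on the subdiagonal and zeros elsewhere. For $\varepsilon>0$, define the *cost* of $z\in\mathbb C$ by
$$c_\varepsilon(z)=1+\log\max(1,|z|/\varepsilon).$$

**Lemma 7.** *Suppose $|z_1|\le\dots\le|z_d|$ and $\sum_{i<d}c_\varepsilon(z_i)\le h$. There are $d\times d$ matrices $A,B,R$ with $\operatorname{rank}R\le1$ such that*
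$$AB=\operatorname{diag}(z_1,\dots,z_d)+\varepsilon J+R,\qquad BA=\varepsilon J,$$
$$\|A\|,\|B\|\le2e^h\sqrt\varepsilon,\qquad\|R\|\le2e^h|z_d|.$$

Note that the largest entry is omitted from the sum of costs.

*Proof.* By scaling, assume $\varepsilon=1$. Put $M=\prod_{i<d}\max(1,|z_i|)$, so that $2^dM\le2e^h$.

Let $p_0=1$ and $p_k(t)=\prod_{i\le k}(t-z_i)$. Newton's interpolation formula gives
$$t^m=p_m(t)+\sum_{k<m}\eta_{m-k}(z_1,\dots,z_{k+1})\,p_k(t)\qquad(0\le m\le d),\tag{3}$$
where $\eta_r$ is the sum of all monomials of degree $r$. There are $\binom mk$ monomials of degree $m-k$ in $k+1$ variables. By the ordering of the $z_i$,
$$|\eta_{m-k}(z_1,\dots,z_{k+1})|\le\binom mk|z_{k+1}|^{m-k}\le\binom mk|z_{k+1}\cdots z_m|.\tag{4}$$

Let $S$ be the matrix whose columns express $p_0,\dots,p_{d-1}$ in the basis $1,t,\dots,t^{d-1}$. For $0\le m<d$, column $m$ of $S$ has $\ell^1$-norm at most $\prod_{i\le m}(1+|z_i|)\le2^mM$. By (3) and (4), column $m$ of $S^{-1}$ also has $\ell^1$-norm at most $2^mM$. Summing over the columns gives $\|S\|,\|S^{-1}\|\le2^dM$.

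Multiplication by $t$ on $\mathbb C[t]/(t^d)$ has matrix $J$ in the monomial basis, and hence matrix $S^{-1}JS$ in the basis $p_0,\dots,p_{d-1}$. Since $tp_k=z_{k+1}p_k+p_{k+1}$,
$$S^{-1}JS=\operatorname{diag}(z_1,\dots,z_d)+J+R.$$
Here $R$ is zero outside its last column, which expresses $p_d$ modulo $t^d$. By (3) and (4) with $m=d$, we have $\|R\|\le2^dM|z_d|$. Take $A=S^{-1}J$ and $B=S$. ∎

## 4. The main construction

**Proposition 8.** *If $x$ is admissible, there are compact $A,B$ such that $AB$ and $BA$ are quasinilpotent elements of $\mathcal I$, with $AB\equiv x$ and $BA\equiv0$.*

*Proof.* Take $\xi$ as in (2). We work with dyadic blocks, as in [DFWW, DK]. Put $\alpha_m=\xi_{2^m}$ for $m\ge0$, and $\alpha_{-1}=\alpha_0$. For $2^m\le n<2^{m+1}$ we have
$$\xi_n\le\alpha_m\le\alpha_{m-1}\le(D_4\xi)_n.$$
This gives a test for membership in $\mathcal I$.

**(M)** *An orthogonal sum $\bigoplus_{m\ge0}T_m$ belongs to $\mathcal I$ if $\operatorname{rank}T_m\le K2^m$ and $\|T_m\|\le K\alpha_{m-1}$, with $K$ independent of $m$.*

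Define
$$\Delta_l=\log\frac{\alpha_{l-1}}{\alpha_l},\qquad V_m=\sum_{l=0}^m2^l(1+\Delta_l),\qquad s_m=\sum_{n<2^{m+1}}x_n,$$
with $V_{-1}=s_{-1}=0$. The sequence $V_m$ increases strictly to infinity. Interchanging the order of summation gives
$$\sum_{l=0}^m2^l\Big(1+\log\frac{\alpha_l}{\alpha_m}\Big)=\sum_{l=0}^m\big(2^l+(2^l-1)\Delta_l\big)\le V_m.\tag{5}$$
Compare $\xi$ with the larger sequence equal to $\alpha_m$ on $[2^m,2^{m+1})$. The monotonicity of $\Phi$, together with (2) and (5), gives
$$|s_m|\le\alpha_mV_m,\qquad|s_m-s_{m-1}|\le2^m\alpha_m.\tag{6}$$

**Step 1: removing small partial sums.** Call $m$ *bad* if $|s_m|>10\cdot2^m\alpha_m$, and *good* otherwise. The index $0$ is good. If $m$ is bad, then $V_m>10\cdot2^m$ by (6).

Put $s'_m=s_m$ for bad $m$, and $s'_m=0$ otherwise. Let $Y$ be the diagonal operator whose entries on $[2^m,2^{m+1})$ all equal
$$y_m=2^{-m}(s'_m-s'_{m-1}).$$
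Since $|s_m-s'_m|\le10\cdot2^m\alpha_m$,
$$|y_m|\le11\alpha_m+5\alpha_{m-1}\le16\alpha_{m-1}.\tag{7}$$
On $[2^m,2^{m+1})$, the entries of $x-Y$ have modulus at most $17\alpha_{m-1}$. The sum of all earlier entries is $s_{m-1}-s'_{m-1}$. Hence $|C(x-Y)|\le22D_4\xi$, and Lemma 5 gives $x\equiv Y$.

If there are no bad indices, then $Y=0$ and we take $A=B=0$. Assume from now on that there are some.

**Step 2: grouping the bad indices.** We claim that
$$V_b\le2V_a\quad\text{if }a,a+1,\dots,b\text{ are all bad}.\tag{8}$$
Put $\rho_m=|s_m|/\alpha_m$. For $a<m\le b$ we have $\rho_{m-1}>5\cdot2^m$, and (6) gives $\rho_m\ge e^{\Delta_m}\rho_{m-1}-2^m$. Therefore
$$\rho_m-\rho_{m-1}\ge5\cdot2^m\Delta_m-2^m=5(V_m-V_{m-1})-6\cdot2^m.$$
Summing yields $5(V_b-V_a)\le\rho_b+12\cdot2^b\le\frac{11}5V_b$, which proves (8).

Call a maximal interval of bad indices a *run*. By (8), every run is finite.

Let $a_1$ be the first bad index. Given $a_j$, form a group from all runs whose first index $a$ satisfies $V_{a_j}\le V_a\le2V_{a_j}$. There are finitely many such runs. Let $b_j$ be the last index of the last one, and let $a_{j+1}$ be the next bad index, if there is one. With $a_0=-1$, we have
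$$V_{b_j}\le4V_{a_j},\qquad V_{a_j}-V_{a_{j-1}}\ge\tfrac12V_{a_j}.\tag{9}$$

The intervals $[a_j,b_j+1]$ are disjoint, and $y_m=0$ outside them. Thus $Y$ is the orthogonal sum of a zero operator and the finite diagonal matrices
$$Y_j=\bigoplus_{m=a_j}^{b_j+1}y_mI_{2^m}.$$
Since $a_j-1$ and $b_j+1$ are good, $\operatorname{Tr}Y_j=s'_{b_j+1}-s'_{a_j-1}=0$.

**Step 3: the cost of a group.** Fix $j$ and write $a=a_j$, $b=b_j$. Put
$$\varepsilon=\alpha_b,\qquad\beta=\min(\alpha_{a-1},\,2^{-a}\alpha_aV_a).$$
Then $\varepsilon\le\alpha_a\le\beta\le\alpha_{a-1}$. We have $|y_a|=2^{-a}|s_a|\le2^{-a}\alpha_aV_a$. Together with (7), this shows that every entry of $Y_j$ has modulus at most $16\beta$.

Since $\log t\le t/4$ for $t\ge10$,
$$2^a\log\frac\beta{\alpha_a}\le2^a\log\frac{V_a}{2^a}\le\frac{V_a}4.\tag{10}$$
The costs of the entries satisfy
$$c_\varepsilon(y_a)\le1+\log\frac{\alpha_a}{\alpha_b}+\log\frac{V_a}{2^a},\qquad c_\varepsilon(y_m)\le4\Big(1+\log\frac{\alpha_{m-1}}{\alpha_b}\Big)\quad(a<m\le b+1),$$
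where the second estimate uses (7) and $1+\log16<4$. By (5), (9) and (10), the total cost of the entries of $Y_j$ is
$$\sum_{m=a}^{b+1}2^mc_\varepsilon(y_m)\le V_b+\tfrac14V_a+8V_b<37V_a.\tag{11}$$

**Step 4: packing the entries into bins.** For each $l$ with $a_{j-1}<l\le a$, take $300\cdot2^l$ bins with *label* $l$ and *capacity*
$$h_l=\frac12\Big(1+\log\frac{\alpha_{l-1}}{\beta_l}\Big),\qquad\text{where }\beta_l=\max(\alpha_l,\beta).$$
Note that $\varepsilon\le\beta\le\beta_l\le\alpha_{l-1}$. We have $\beta_l=\alpha_l$ for $l<a$, and $\beta_a=\beta$. By (9) and (10), the total capacity is
$$150\Big(V_a-V_{a_{j-1}}-2^a\log\frac\beta{\alpha_a}\Big)\ge\frac{150}4V_a>37V_a.\tag{12}$$

The entries of $Y_j$ are real, sum to zero, and have modulus at most $16\beta$. Order them so that every partial sum has modulus at most $16\beta$. To do this, append a nonpositive entry when the current sum is nonnegative, and a positive entry otherwise.

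Fill the bins one after another with the entries in this order, closing a bin as soon as the cost of its contents exceeds its capacity. By (11) and (12), the bins cannot all be closed, so every entry is placed. Discard the empty bins.

In each bin, the total cost of all entries but the last is at most the capacity. The same is therefore true if we instead omit an entry of largest modulus.

**Step 5: the operators.** Each bin corresponds to a finite set of basis vectors of $H$. Arrange these by nondecreasing modulus of their entries, and apply Lemma 7 on their span. For the $i$-th bin of group $j$, with label $l$, this gives matrices $A_{ji},B_{ji},R_{ji}$. Since $e^{h_l}=(e\alpha_{l-1}/\beta_l)^{1/2}$,
$$\|A_{ji}\|,\|B_{ji}\|\le2e^{h_l}\sqrt\varepsilon\le4\sqrt{\alpha_{l-1}},\qquad\|R_{ji}\|\le32e^{h_l}\beta\le53\,\alpha_{l-1}.$$
Let $A,B,R$ be the orthogonal sums of these matrices over all $j$ and $i$, extended by zero on the remaining basis vectors.

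Different groups use disjoint sets of labels, so in total at most $300\cdot2^l$ bins have label $l$. Hence $A$ and $B$ are compact, and $R\in\mathcal I$ by (M). Moreover,
$$AB=Y+W+R,\qquad BA=W,$$
where, on the space of $Y_j$, the operator $W$ is $\alpha_{b_j}$ times an orthogonal sum of nilpotent Jordan blocks. This space has dimension less than $4\cdot2^{b_j}$, and the $b_j$ are distinct. Thus $W\in\mathcal I$ by (M).

It follows that $AB,BA\in\mathcal I$. Both are compact orthogonal sums of nilpotent matrices, so both are quasinilpotent. A diagonal unitary with alternating signs along each Jordan block conjugates $W$ to $-W$. Hence $W\equiv0$.

**Step 6: $R\equiv0$.** In each bin, choose a rank-one orthogonal projection $P_{ji}$ whose range contains that of $R_{ji}$. Put $P=\bigoplus P_{ji}$. Then
$$R=PR\equiv RP=PRP=\bigoplus_{j,i}(\operatorname{Tr}R_{ji})P_{ji}.$$

Let $N_j\le600\cdot2^{a_j}$ be the number of bins in group $j$, and let $u_{j,i}$ be the sum of the entries in its first $i$ bins. By Step 4,
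$$u_{j,0}=u_{j,N_j}=0,\qquad|u_{j,i}|\le16\alpha_{a_j-1}.$$
Since $\operatorname{Tr}(A_{ji}B_{ji})=0$, we have $\operatorname{Tr}R_{ji}=u_{j,i-1}-u_{j,i}$. The operators
$$\bigoplus_{j,i}u_{j,i-1}P_{ji}\qquad\text{and}\qquad\bigoplus_{j,i}u_{j,i}P_{ji}$$
belong to $\mathcal I$ by (M), because the $a_j$ are distinct. They are unitarily equivalent, by a cyclic permutation within each group. Their difference is $PRP$, so $R\equiv0$.

We conclude that $AB\equiv Y\equiv x$ and $BA\equiv0$. ∎

## 5. Proofs of Theorems 1 and 2

*Proof of Theorem 2.* By (F2), condition (a) says that $T\in\operatorname{Com}(\mathcal L)$. Also by (F2), every quasinilpotent element of $\mathcal I$ lies in $\operatorname{Com}(\mathcal L)$. Thus (c)⇒(b)⇒(a).

Assume (a), and write $T=X_1+iX_2$ with $X_1,X_2$ self-adjoint. Then $X_r\in\mathcal I\cap\operatorname{Com}(\mathcal L)$ for $r=1,2$. By Lemma 6, we may apply Proposition 8 to $\lambda(X_r)\equiv X_r$, obtaining operators $A_r,B_r$. Choose isometries $U_1,U_2$ with orthogonal ranges. The operators
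$$A=U_1A_1U_1^*+iU_2A_2U_2^*,\qquad B=U_1B_1U_1^*+U_2B_2U_2^*$$
satisfy (c). ∎

*Proof of Theorem 1.* By (F2), condition (f) implies (a) and the formula $\varphi(T)=\psi(\lambda(T))$. The implications (a)⇒(b)⇒(c) and (d)⇒(e) are immediate, and (a)⇒(d) follows from (F4).

Next we show that
$$\mathcal L=\mathcal I+\operatorname{Com}(\mathcal L).\tag{13}$$
If $0\le Z\in\mathcal L$, then (F3) gives $T\in\mathcal I$ with $\lambda(T)=\lambda(Z)$. By (F2), every trace on $\mathcal L$ vanishes at $Z-T$, so $Z-T\in\operatorname{Com}(\mathcal L)$. Positive operators span $\mathcal L$, which proves (13). In particular, an extension in (f) is unique.

Finally, assume (c) or (e). By Theorem 2, $\varphi$ vanishes on $\mathcal I\cap\operatorname{Com}(\mathcal L)$. Therefore
$$\psi(T+Z)=\varphi(T)\qquad(T\in\mathcal I,\ Z\in\operatorname{Com}(\mathcal L))$$
is well defined. By (13), it is a trace on $\mathcal L$ extending $\varphi$. ∎

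## 6. Proof of Theorem 3

For $\xi\in\Sigma(\mathcal I)$, put $\sigma_n=\xi_1+\dots+\xi_n$ and
$$\theta_n(\xi)=\inf_{k\ge1}\big(\Phi_k(\xi)+|\sigma_n-\sigma_k|\big).$$
An infimum of this kind is used in [DK, Examples 1.5]. It is monotone and positively homogeneous in $\xi$.

**Lemma 9.** $\ (\Gamma\xi)_n-\xi_n\le\theta_n(\xi)/n\le3(\Gamma\xi)_n+\xi_n$.

*Proof.* We suppress the argument $\xi$. Put
$$G=\sum_{n<i\le\nu_n}\xi_i=n(\Gamma\xi)_n-\xi_n.$$
If $k\ge n$, then
$$\Phi_k+\sigma_k-\sigma_n\ge\xi_k\nu_n+\sum_{n<i\le k}\xi_i\ge G.$$
If $k<n$, the properties of $f$ give
$$\Phi_k+\sigma_n-\sigma_k\ge\Phi_n=\xi_n\nu_n\ge G.$$
Thus $\theta_n\ge G$, which gives the lower bound.

For the upper bound, take $k=\lfloor\nu_n\rfloor$. Then
$$\begin{aligned}\Phi_k&=\xi_k\nu_n+n\xi_k\log\frac{\xi_n}{\xi_k}+\sum_{n<i\le k}f(\xi_i,\xi_k)\\&\le\xi_k(\nu_n-n)+n\xi_n+G\\&\le2G+(n+1)\xi_n.\end{aligned}$$
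Hence $\theta_n\le\Phi_k+G\le3G+(n+1)\xi_n\le3n(\Gamma\xi)_n+n\xi_n$. ∎

**Equivalence of (a)–(e).** Conditions (a), (b) and (c) are equivalent by Theorem 1. Conditions (b) and (e) are equivalent by Theorem 2. Clearly (e)⇒(d). Finally, (d)⇒(b) because a quasinilpotent operator has the same eigenvalue sequence as $0$.

**(f)⇒(e).** By (F2), it suffices to show that $X\equiv0$ for every self-adjoint $X\in\mathcal I\cap\operatorname{Com}(\mathcal L)$. By Lemma 6, $x=\lambda(X)$ satisfies (2) for some $\xi\in\Sigma(\mathcal I)$. The triangle inequality gives $|x_1+\dots+x_n|\le\theta_n(\xi)$. By Lemma 9 and (f), $Cx\in\mathcal I$. So $X\equiv0$ by (F1).

**(b)⇒(f).** Let $\xi\in\Sigma(\mathcal I)$. Put $\theta_0=0$ and $x_n=\theta_n(\xi)-\theta_{n-1}(\xi)$. The definition of $\theta$ gives $0\le\theta_n\le\Phi_n$ and $|x_n|\le\xi_n$; for $n=1$, use $\Phi_1=\xi_1$. Thus $x$ is admissible.

By Proposition 8 and (b), $x\equiv0$. Lemma 5 gives $(\theta_n/n)_n=Cx\in\mathcal I$, and Lemma 9 gives $\Gamma\xi\in\mathcal I$.

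**Principal ideals.** Suppose $\Gamma\xi\in\mathcal I_\xi$. For $N\in\{2n-1,2n\}$ we have $\nu_N(D_2\xi)\le2\nu_n(\xi)$. Hence
$$N(\Gamma D_2\xi)_N\le2\sum_{i=n}^{\lfloor\nu_n(\xi)\rfloor+1}\xi_i\le4n(\Gamma\xi)_n.$$
Thus $\Gamma D_2\xi\le4D_2\Gamma\xi$. Iterating, $\Gamma D_{2^r}\xi\in\mathcal I_\xi$ for every $r$.

Every $\zeta\in\Sigma(\mathcal I_\xi)$ satisfies $\zeta\le KD_{2^r}\xi$ for some $K$ and $r$. Lemma 9 and the monotonicity of $\theta$ now give $\Gamma\zeta\in\mathcal I_\xi$.

**Formula (1).** It holds for logarithmically closed ideals by (F2). Conversely, suppose $\mathcal L\ne\mathcal I$, and choose $y\in\Sigma(\mathcal L)\setminus\mathcal I$. Replace $y_n$, for $2^m\le n<2^{m+1}$, by the least integer power of $4$ that is at least $y_{2^m}$. The new sequence lies between $y$ and $4D_2y$, so it is still in $\Sigma(\mathcal L)\setminus\mathcal I$. We again call it $y$.

By (F3), there is $S\in\mathcal I$ with $\lambda(S)=y$. Identifying $H^{\oplus3}$ with $H$, put
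$$T=S\oplus S\oplus(-2S)\in\operatorname{Com}(\mathcal I).$$

Let $t$ be a value taken by $y$ exactly $p$ times and preceded by $q$ larger entries. Since $y$ is constant on dyadic blocks, $q<p$. The first $3q$ terms of $\lambda(T)$ sum to zero. They are followed by $p$ copies of $-2t$, and then by $2p$ copies of $t$. Therefore
$$|(C\lambda(T))_{3q+p+i}|=\frac{(2p-i)t}{3q+p+i}\ge\frac t5\qquad(0\le i<p).$$
These sets of indices are disjoint for different $t$. So $\mu(C\lambda(T))\ge y/5$, and $C\lambda(T)\notin\mathcal I$. Thus (1) fails. ∎

## 7. Proof of Theorem 4

Put $n_j=2^{j^2}$ for $j\ge1$. The following lemma is a variant of Dixmier's construction [D].

**Lemma 10.** *Let $\xi$ be a positive sequence such that $n\xi_n$ is nonincreasing and equals a constant $\gamma_j$ on each interval $jn_j\le n<n_{j+1}$. Then $\mathcal I_\xi$ has a positive trace $\varphi$ that vanishes on finite-rank operators and satisfies*
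$$\varphi(\xi)=\varphi\big((\xi_{n+1})_{n\ge1}\big)=1.$$

*Proof.* Put $p_j=j^2n_j$ and $q_j=4^jn_j=n_{j+1}/2$, so that $q_j/p_j\to\infty$. If $\mu(T)\le KD_K\xi$, then
$$n\mu_n(T)\le K^2\gamma_j\qquad(j\ge K,\ n\ge p_j).\tag{14}$$
Fix a free ultrafilter $\omega$ on the positive integers. For $0\le T\in\mathcal I_\xi$, put
$$\varphi(T)=\lim_{j\to\omega}\frac1{\gamma_j\log(q_j/p_j)}\sum_{p_j<n\le q_j}\mu_n(T).$$
This is finite by (14). It is also positively homogeneous and unitarily invariant.

Write $\sigma_n(T)=\sum_{k\le n}\mu_k(T)$. For positive $S,T$, Ky Fan's maximum principle gives
$$\sigma_n(S+T)\le\sigma_n(S)+\sigma_n(T)\le\sigma_{2n}(S+T)\le\sigma_n(S+T)+n\mu_n(S+T).$$
By (14), the difference $\sigma_n(S)+\sigma_n(T)-\sigma_n(S+T)$ is $O(\gamma_j)$ at both $n=p_j$ and $n=q_j$. Hence $\varphi$ is additive and extends linearly to a positive trace. The stated values follow directly from the formula. ∎

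*Proof of Theorem 4(a).* Put $\xi_1=1$ and
$$\xi_n=\frac{2^{-n_{j+1}}}n\qquad(n_j\le n<n_{j+1}).$$
Take $\varphi$ from Lemma 10, and let $y_n=2\xi_{n+1}$. Since $\xi_{n+1}\le2^{-n}$,
$$y_1\cdots y_n=2^n\xi_{n+1}\cdot\xi_1\cdots\xi_n\le\xi_1\cdots\xi_n.$$
Thus $y\prec\prec_{\log}\xi$, while $\varphi(y)=2>1=\varphi(\xi)$.

By [SZ, Theorem 10(a)], a positive trace satisfying Theorem 1(b) is monotone for $\prec\prec_{\log}$. So $\varphi$ is not spectral. By Theorem 1, there is a quasinilpotent $Q\in\mathcal I_\xi$ with $\varphi(Q)=1$. Theorem 2, applied to $Q$, gives the required $A$ and $B$. ∎

*Proof of Theorem 4(b).* Put
$$\xi_n=\frac1n\prod_{j:\ n_j\le n}e^{-j}\max\Big(\frac{n_j}n,\frac1j\Big).$$
Lemma 10 gives a nonzero positive singular trace on $\mathcal I_\xi$.

We show that $\Gamma\xi\le6\xi$. This is clear at $n=1$. Let $n_j\le n<n_{j+1}$, and put $r=\max(n,jn_j)$. We have $\log(\xi_k/\xi_{k+1})\le2/k$, except that an extra term $i$ must be added when $k+1=n_i$. Therefore
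$$\nu_n(\xi)=n+\sum_{k<n}k\log\frac{\xi_k}{\xi_{k+1}}\le3n+\sum_{i\le j}in_i\le3n+2jn_j\le5r.$$
For $n\le k\le r$ we have $\xi_k=\xi_nn^2/k^2$. It follows that
$$n(\Gamma\xi)_n\le\sum_{k=n}^r\xi_k+4r\xi_r\le2n\xi_n+4n\xi_n.$$
By Theorem 3, every trace on $\mathcal I_\xi$ is spectral.

Suppose $\mathcal I_\xi$ were logarithmically closed. By Weyl's inequality, it would contain $\lambda(T)$ for each of its elements $T$. A countably generated ideal with this property is geometrically stable [DK, Theorem 1.3]. So for some integer $K$,
$$(\xi_1\cdots\xi_n)^{1/n}\le K\xi_{\lceil n/K\rceil}\qquad(n\ge1).$$
Take $n=Kn_j$ with $j\ge K$. Then $\xi_n=K^{-2}\xi_{n_j}$, and $\xi_i\ge e^j\xi_n$ for all $i<n_j$. The left side is therefore at least $e^{j/(2K)}K^{-2}\xi_{n_j}$, while the right side equals $K\xi_{n_j}$. This is a contradiction for large $j$. ∎
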